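\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{mainthm}{Main Theorem}
\def\cA{\mathcal A}\def\cR{\mathcal R}\def\cL{\mathcal L}
\def\cU{\mathcal U}\def\cX{\mathcal X}\def\cG{\mathcal G}
\def\la{\lambda}\def\bx{\mathbf x}

\begin{document}
\title[The spectrum of area-preserving renormalization]{The spectrum of area-preserving renormalization: a proof with small matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rigidity of the period-doubling Cantor sets of area-preserving maps rests on a spectral bound for the renormalization operator, which Gaidashev and Johnson proved with computer assistance.

We give a self-contained proof of their theorem, including the existence of the fixed point. Its numerical input consists of four printed polynomials and two linear systems, of sizes $9$ and $14$. All other modes are controlled by geometric estimates.
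\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

Renormalization explains the universality of period doubling by exhibiting a hyperbolic fixed point of an operator that iterates a map twice and rescales it. For area-preserving maps this picture was proposed in \cite{CEK} and established, with a computer, by Eckmann, Koch and Wittwer \cite{EKW}.

Gaidashev, Johnson and Martens \cite{GJM} showed that the associated Cantor sets are smoothly conjugate, unlike those of dissipative H\'enon maps \cite{dCLM}. Their argument needs more than hyperbolicity. The leading stable eigenvalue $\la_*\approx-0.2489$ is due to a change of coordinates, and the rest of the stable spectrum has to be small. Gaidashev and Johnson \cite{GJ} removed $\la_*$ by passing to a modified operator $\cR_c$, and bounded its stable spectrum by $0.1258544921875$. We reprove this with a slightly better constant.

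\medskip
\noindent{\bf Main Theorem (short form).} {\it The stable spectrum of $D\cR_c$ at the fixed point lies in the disk $|z|\le1/8$.}
\medskip

The proof in \cite{GJ} approximately diagonalizes a matrix with more than a hundred rows, and uses computer enclosures of functions and operators. Two earlier papers work towards lighter proofs. Gaidashev \cite{G} obtains analyticity and compactness with interval arithmetic on real numbers, and Gaidashev and Koch \cite{GK} study a one-dimensional approximation. Neither proves the spectral bound.

Our proof is smaller for three reasons.
\begin{enumerate}
\item We renormalize the action. The linearized operator is then a sum of two substitutions with a constant weight.
\item We expand at $(0,1)$ instead of the origin. There each additional order gains a factor of about $1/4$, so only orders up to five need individual attention.
\item Coordinate changes span an exactly invariant subspace, and we divide by it. Only two eigenvectors remain to be approximated.
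\end{enumerate}

Several ingredients are borrowed. Renormalization of actions is standard \cite{M}. Eigenvectors generated by coordinate changes appear in \cite{CEK,GJ}. The expansion at this base point, and the closeness of the fixed point to a H\'enon map, appear in \cite{GK}. Newton's method is used as in \cite{La,EKW}, and the last step is Gershgorin's argument. Our trial data were refined from the coefficients in \cite{G}, the scalings in \cite{GJ}, and the numerically known eigenvalues $8.7211$ and $-0.1166$ (see \cite{M,GJn}). No theorem from these works is used.

The proof still contains a fair amount of arithmetic. It was done by hand, with guard digits, and has not been run through a program. All data are terminating decimals, so each numerical assertion is a finite statement about rational numbers that can be rechecked exactly.

\section{Renormalization of reversible twist maps}

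A reversible area-preserving twist map has the form $(x,-s(y,x))\mapsto(y,s(x,y))$, where $s_1=\partial_1s$ is symmetric. Let $\cA(\rho)$ be the algebra of series $s=\sum s_{ij}x^iy^j$ with $\|s\|_\rho=\sum|s_{ij}|\rho^{i+j}<\infty$. Let $\cA_s(\rho)$ be the subspace on which $s_1$ is symmetric.

\begin{definition}[\cite{EKW,GJ}]
Let $Z(x,y)$ solve the midpoint equation $s(x,Z)+s(y,Z)=0$, and put $P[s](x,y)=s(Z,y)$. For a number $t$ put
$$P^t(x,y)=(1+2ty)P[s](x+tx^2,y+ty^2),$$
and determine $\la,\mu$ by $P^t(\la,0)=0$, $\mu=\la\,\partial_1P^t(\la,0)$. The function $\mu^{-1}P^t(\la x,\la y)$ is denoted $\cR_{EKW}[s]$ if $t=0$, and $\cR_c[s]$ if
$$t=\frac{c-P[s]_{03}}{4P[s]_{02}}.$$
\end{definition}

Both operators produce functions normalized by $s(1,0)=0$ and $s_1(1,0)=1$.

Every $s\in\cA_s(\rho)$ equals $\partial_2S$ for a symmetric {\it action} $S$, unique up to a constant. The midpoint equation says that $S(x,Z)+S(y,Z)$ is stationary in $Z$. Hence $P[s]$ is the $y$-derivative of this sum.

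Put $w=1+v$ and $T(u,v)=S(u,w)$. Up to a constant, the fixed point equation becomes
\begin{equation}\label{fix}
T=LT,\qquad T_v(\la u,\zeta)+T_v(\la w,\zeta)=0,
\end{equation}
where $\zeta=\zeta(u,v)$ and
$$Lh=\frac{h(\la u,\zeta)+h(\la w,\zeta)}{\la\mu}.$$
The normalization reads $T_u(0,0)=0$, $T_{uv}(0,0)=1$. With $\zeta=\mu\eta$ we have
\begin{equation}\label{mon}
L(u^iv^j)=\la^{i-1}\mu^{j-1}(u^i+w^i)\,\eta^j .
\end{equation}
Differentiating \eqref{fix} and using stationarity gives
\begin{equation}\label{der}
T_u=\mu^{-1}T_u(\la u,\zeta),\qquad T_v=\mu^{-1}T_u(\la w,\zeta).
\end{equation}

We use two Banach algebras $\cU\supset\cX$ of series $h=\sum h_{ij}u^iv^j$, with respective norms
$$|h|=\sum|h_{ij}|\,0.4^j,\qquad \|h\|=\sum|h_{ij}|\,2^i .$$
The {\it order} of $u^iv^j$ is $i+j$. We write $\|h\|_{\le n}$ and $\|h\|_{\ge n}$ for the norms of the corresponding parts of $h$. Actions and their variations are always taken modulo constants.

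\section{Statement of the result}

\begin{mainthm}
There is a polynomial $s_0\in\cA_s(1.75)$ such that, with $c_0=P[s_0]_{03}$, the following holds.
\begin{itemize}
\item[i)] $\cR_{EKW}$ and $\cR_{c_0}$ are well defined, analytic and compact on the ball of radius $5.79833984375\times10^{-4}$ about $s_0$ in $\cA_s(1.75)$.
\item[ii)] $\cR_{c_0}$ has a real fixed point $s^*$ with $\|s^*-s_0\|_{1.75}<1.1\times10^{-10}$.
\item[iii)] $D\cR_{c_0}[s^*]$ has simple real eigenvalues $\delta_1$ and $\delta_2=1/\la_*$, where
$$8.7206\le\delta_1\le8.7216,\qquad -0.248875313\le\la_*\le-0.248875265 .$$
\item[iv)] The rest of its spectrum lies in $\{|z|\le0.125\}$.
\end{itemize}
\end{mainthm}

\begin{remark}
The arXiv version of \cite{GJ} states
$$-0.248875313689\le\la_*\le-0.248886108398438 .$$
This interval is empty, evidently through a misprint. Part iii) proves the left inequality and corrects the right one. All other assertions of the Main Theorem of \cite{GJ} follow as stated.
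\end{remark}

\section{Eigenvalues due to coordinate changes}

In this section $s=\partial_2S$ is a fixed point of $\cR_{EKW}$ with scalings $\la\approx-0.249$ and $\mu$. We write $P=P[s]$ and $c=P_{03}$. We assume that $s$ extends to a larger bidisk, that the operators are analytic near $s$, and that $|s_{03}|<0.01|s_{02}|$. These hypotheses are verified in Section~\ref{last}.

Let $\cL$ be the derivative of renormalization at $s$ with $\la$, $\mu$ and $t=0$ frozen. By stationarity, the variation of $Z$ does not contribute. Thus $\cL$ acts on actions by
$$H\mapsto\frac{H(\la x,z)+H(\la y,z)}{\la\mu},\qquad z=Z(\la x,\la y),$$
which in the variables $u,v$ is $L$. Put
$$\psi_k=\partial_2(x^kS_1+y^kS_2)=x^ks_1+y^ks_2+ky^{k-1}s .$$
Equations \eqref{fix} and \eqref{der} give $\cL s=s$ and $\cL\psi_k=\la^{k-1}\psi_k$.

\begin{lemma}\label{gauge}
Counted with multiplicity, the spectrum of $D\cR_c[s]$ is that of $\cL$ with the three eigenvalues $1,1,\la$ replaced by $0,0,s_{03}/s_{02}$.
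\end{lemma}

\begin{proof}
The derivatives of $\mu^{-1}P^t(\la x,\la y)$ in $\mu$, $\la$ and $t$ are $-s/\mu$, $(\psi_1-s)/\la$ and $\la\psi_2$. So $D\cR_c-\cL$ has range in $W=\operatorname{span}(s,\psi_1,\psi_2)$. Both operators therefore preserve $W$, and they agree on the quotient by $W$.

The range of $D\cR_c$ is annihilated by $\sigma\mapsto(\sigma(1,0),\sigma_1(1,0))$. This map is injective on $\operatorname{span}(s,\psi_1)$ and vanishes on $\psi=\psi_2-\psi_1$. Hence $D\cR_c$ maps $W$ into $\mathbb C\psi$.

Since $DP\,\psi_k=x^kP_1+y^kP_2+ky^{k-1}P$, we have
\begin{equation}\label{P03}
(DP\,\psi)_{03}=4P_{02}-4P_{03}\ne0,
\end{equation}
where we used $P_{03}/P_{02}=s_{03}/(\la s_{02})$. So $\psi\neq0$ and $Dt\,\psi=-1+P_{03}/P_{02}$. The $\psi_2$-coefficient of $D\cR_c\psi$ is then $\la(1+Dt\,\psi)=s_{03}/s_{02}$.
\end{proof}

Near $(0,1)$ the two variables can be changed independently, which gives a larger invariant space. By \eqref{fix} and \eqref{der},
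$$L(v^kT_v)=0,\qquad L(u^kT_u)=\la^{k-1}(u^kT_u+w^kT_v).$$
Thus $L$ preserves
\begin{equation}\label{G}
\cG=\operatorname{span}(T,\ T_u,\ uT_u,\ u^2T_u,\ T_v,\ vT_v,\ v^2T_v).
\end{equation}
If these seven vectors are independent, the eigenvalues on $\cG$ are $1,\la^{-1},1,\la,0,0,0$.

\section{Existence of the fixed point}

Put $\tau=u+v$ and $p=uw$, that is, $\tau=x+y-1$ and $p=xy$. Set
$$\la_0=-0.2488752887,\quad\mu_0=0.0611101382,\quad\theta_1=8.7211,\quad\theta_2=-0.116629 .$$
Table~\ref{data} defines four polynomials $T_0,\eta_0,e_1,e_2$. The polynomial $T_0$ is exactly normalized. Let $\zeta_0=\mu_0\eta_0$, and let $L_0$ be the operator \eqref{mon} formed with $\la_0,\mu_0,\eta_0$.

\begin{table}[ht]
\small
$$\begin{array}{l|rrrr}
&10^{10}T_0&10^{10}\eta_0&10^7e_1&10^6e_2\\ \hline
\tau&1252191387&10000000000&10000000&-4512650\\
\tau^2&10278238102&-235936422&191658&-773660\\
\tau^3&3016419907&13740985&-14533&1000000\\
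\tau^4&2729351&-914666&882&60790\\
\tau^5&-170137&68969&-67&2666\\
\tau^6&10506&-5548&5&-260\\
\tau^7&-734&467&&17\\
\tau^8&54&-41\\
\tau^9&-4&4\\ \hline
p&-1252191387&-124930503&294673&2314130\\
p\tau&-9304284817&5792824&-3671&636430\\
p\tau^2&3732120&-538387&609&-278670\\
p\tau^3&-129680&47961&-48&-10750\\
p\tau^4&10889&-4550&5&1350\\
p\tau^5&-813&440&&-95\\
p\tau^6&67&-43\\
p\tau^7&-6&4\\ \hline
p^2&-573879&-29749&9&417650\\
p^2\tau&-51184&6739&-8&-15865\\
p^2\tau^2&2236&-912&1&530\\
p^2\tau^3&-273&117&&-65\\
p^2\tau^4&26&-14\\
p^2\tau^5&-2&2\\ \hline
p^3&234&-28&&80\\
p^3\tau&-15&8&&-14\\
p^3\tau^2&3&-1
\end{array}$$
\caption{Exact coefficients of the four polynomials.}\label{data}
\end{table}

In the variables $u,v$, to six decimals,
\begin{align*}
T_0={}&0.125219v+0.097338u^2+uv+1.027824v^2\\
&+0.302010u^3-0.024876u^2v-0.025129uv^2+0.301642v^3\\
&+10^{-6}(260u^4+1416u^3v+2278u^2v^2+1452uv^3+273v^4)\\
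&-10^{-6}(16u^5+93u^4v+207u^3v^2+209u^2v^3+97uv^4+17v^5)+\cdots,\\
\eta_0={}&0.987507u+v-0.023017u^2-0.059101uv-0.023594v^2\\
&+10^{-6}(1321u^3+4589u^2v+4648uv^2+1374v^3)\\
&-10^{-6}(87u^4+404u^3v+644u^2v^2+415uv^3+91v^4)+\cdots.
\end{align*}
The homogeneous parts of $\eta_0$ obey the bounds
\begin{equation}\label{graded}
\begin{array}{c|ccccc}
\text{order}&1&2&3&4&\ge5\\ \hline
|\cdot|&1.388&0.0505&0.0040&0.0004&0.0001\\
\|\cdot\|&2.976&0.234&0.0396&0.0082&0.0026
\end{array}
\end{equation}

\begin{lemma}\label{arith}
The following inequalities hold.
\begin{itemize}
\item[a)] $|L_0T_0-T_0|<10^{-8}$.
\item[b)] $\|T_{0,v}(\la_0u,\zeta_0)+T_{0,v}(\la_0w,\zeta_0)\|<1.8\times10^{-6}$.
\item[c)] $T_0,\la_0,\mu_0,\zeta_0$ satisfy each equation in \eqref{der} to within $8\times10^{-5}$ in $\cX$.
\item[d)] $\|L_0e_1-\theta_1e_1\|_{\le4}<1.5\times10^{-4}$ and $\|L_0e_1-\theta_1e_1\|_{\ge5}<0.003$.
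\item[e)] $\|L_0e_2-\theta_2e_2\|_{\le4}<10^{-3}$ and $\|L_0e_2-\theta_2e_2\|_{\ge5}<0.013$.
\end{itemize}
\end{lemma}

\begin{proof}
All the expressions are polynomials, and one multiplies them out. By \eqref{mon},
$$L_0h=\sum_jB_j\eta_0^j,\qquad B_j=\mu_0^{j-1}\sum_ih_{ij}\la_0^{i-1}(u^i+w^i).$$
Since $u+w=1+\tau$ and $uw=p$, the products can be formed in the variables $\tau,p$, where the coefficients decay quickly. Norms are bounded using $|\tau|=|p|=1.4$, $\|\tau\|=3$ and $\|p\|=4$. In the terms of high degree, all coefficients may be replaced by their moduli.

For instance, for $h=T_0$ and $p=0$,
\begin{align*}
B_0&=\text{const}+0.1252191390\tau+0.5214982597\tau^2+0.3058330873\tau^3+\cdots,\\
B_1&=-0.0000000004+1.0126511012\tau+0.0064630996\tau^2+\cdots,\\
B_2&=-0.5063255505-0.0016073608\tau+\cdots,\\
B_3&=-0.0090468352+\cdots,\qquad B_4=-0.0000005239+\cdots.
\end{align*}
So $\tau^2$ has coefficient $1.0278238104$ in $L_0T_0$, against $1.0278238102$ in $T_0$. The monomials in $\tau,p$ of degrees $1$--$3$, $4$--$7$, $8$--$10$ and $\ge11$ contribute about $2$, $3$, $4$ and $0.2$ times $10^{-9}$ to a).

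The expression in b) is $\la_0\sum jB_j\eta_0^{j-1}$, and its majorant is about $1.4\times10^{-6}$. The errors in c) are the first derivatives of $L_0T_0-T_0$, less $\sum jB_j\eta_0^{j-1}$ times the corresponding derivative of $\eta_0$. Their majorants are about $3\times10^{-5}$. For d) and e) take $h=e_1,e_2$, and return to $u,v$ for the parts of order $\le4$. The four quantities are bounded by about $10^{-4}$, $0.0022$, $3\times10^{-4}$ and $0.012$.
\end{proof}

One lemma handles the midpoint equation on all the domains we need.

\begin{lemma}\label{mid}
Let $u_1,u_2$ have norm at most $1/2$ in a commutative unital Banach algebra. Put $m=2T_{0,v}(0,0)+u_1+u_2$ and
$$M(\zeta)=T_{0,v}(u_1,\zeta)+T_{0,v}(u_2,\zeta)+N(\zeta),$$
with $N$ analytic on the ball $\|\zeta\|\le R$. Assume one of the following:
\begin{itemize}
\item[a)] $R=0.37$, $\|m\|\le1.2$, $\|N\|\le0.002$, $\|N'\|\le0.002$;
\item[b)] $R=0.12$, $\|m\|\le0.37$, $\|N\|\le0.05$, $\|N'\|\le0.25$.
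\end{itemize}
Then $M$ has a unique zero $\zeta$ in the ball. It depends analytically on parameters, and $\|\zeta-\zeta'\|\le0.375\|M(\zeta')\|$ for every $\zeta'$ in the ball.
\end{lemma}

\begin{proof}
We have $M=m+\alpha\zeta+\alpha'\zeta^2+Q+N$, with $\alpha=4.111\ldots$ and $\alpha'=1.809\ldots$. The remaining coefficients of $T_0$ give $\|Q\|\le0.034$ and $\|Q'\|\le0.06$. So $\zeta\mapsto\zeta-M(\zeta)/\alpha$ maps the ball strictly into itself, with Lipschitz constant at most $0.35$. Finally, $1/(0.65\alpha)<0.375$.
\end{proof}

\begin{prop}\label{exist}
Equation \eqref{fix} has a real normalized solution $T=T_0+h\in\cU$, $\la=\la_0(1+a)$, $\mu=\mu_0(1+b)$, with
$$|h|\le5.5\times10^{-8},\qquad|a|\le9.4\times10^{-8},\qquad|b|\le1.9\times10^{-7}.$$
\end{prop}

\begin{proof}
{\it Step 1).} Consider $\bx=(h,a,b)$ with $h_{10}=h_{11}=0$, and the norm
$$|\bx|=\max(|h|/5,\ |a|/8.5,\ |b|/17).$$
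For $|\bx|\le0.002$, Lemma~\ref{mid}b) provides $\zeta\in\cU$, where $N=h_v(\la u,\zeta)+h_v(\la w,\zeta)$. So $\Phi(\bx)=LT-T$ is analytic on this ball. Termwise estimates with $|\la u|\le0.254$, $|\la w|\le0.355$, $|\zeta|\le0.12$ give $|\Phi|\le70\cdot0.195+1.1<15$.

At $\bx=0$, Lemmas~\ref{arith}b) and~\ref{mid} give $|\zeta-\zeta_0|<7\times10^{-7}$. By stationarity, replacing $\zeta$ by $\zeta_0$ changes $\Phi(0)$ by at most $66\cdot2.8\,|\zeta-\zeta_0|^2$. Hence $|\Phi(0)|<1.02\times10^{-8}$. Stationarity also gives
$$J\bx:=D\Phi(0)\bx=L\bigl(h+a\,uT_{0,u}-(a+b)T_0\bigr)-h .$$
Here $L$ differs from $L_0$ by less than $3\times10^{-4}$ in norm. The bounds below allow for this.

{\it Step 2).} Split the equations, and $h$, into orders $\le3$ and $\ge4$, and count $a,b$ with the low part. Then
$$J=\begin{pmatrix}A&B\\C&D-I\end{pmatrix},$$
where $A$ is a $9\times9$ matrix read off from \eqref{mon}. The following table gives $A^{-1}$ on monomials, to within $0.01$. Its last line bounds the norms of the columns of $C$.
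{\small
$$\begin{array}{l|rrrrrrrrr}
&h_{01}&h_{20}&h_{02}&h_{30}&h_{21}&h_{12}&h_{03}&a&b\\ \hline
u&.01&.08&-1.07&-.40&-.04&-.04&-.40&1.03&2.04\\
v&-.12&-.07&.95&.35&.04&.04&.35&-.97&-1.91\\
u^2&.10&-.14&-.76&-.54&-.01&-.01&-.54&.77&1.52\\
uv&-.23&-.04&.81&.29&.04&.04&.30&-1.84&-3.65\\
v^2&.13&.07&-.94&-.03&-.07&-.07&-.03&.98&1.93\\
u^3&.37&-.03&.41&-.87&-.06&-.06&.13&2.95&2.61\\
u^2v&-.01&-.01&0&.08&-.77&.21&.07&-.26&.14\\
uv^2&.01&-.01&.02&-.04&-.16&-1.16&-.04&0&-.08\\
v^3&-.01&0&-.01&.02&.08&.08&-.98&-.06&-.08\\ \hline
C&.004&0&.008&0&.017&.015&.010&.005&.002
\end{array}$$}%
Before rounding, the solutions show that the $h$-, $a$- and $b$-components of $A^{-1}$ have norms at most $2.2$, $6.2$ and $12.3$, and that $|CA^{-1}|\le0.21$.

{\it Step 3).} By \eqref{mon} and \eqref{graded}, the columns of $B$ and $D$, divided by the norm of the monomial, are bounded as follows:
$$\begin{array}{c|cccccc}
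&u^4&u^3v&u^2v^2&uv^3&v^4&u^5\\ \hline
B&.72&.60&.35&.16&.01&.27\\
D&.26&.25&.25&.27&.32&.08
\end{array}$$
For every other monomial of order $\ge4$,
$$|L(u^iv^j)|/|u^iv^j|\le66\,(0.249^i+0.349^i)\,0.221^j<0.28 .$$
Thus $|B|\le0.72$ and $|D|\le0.32$.

The equation $J(\bx',h'')=r=(r',r'')$ is equivalent to
$$(I-D+CA^{-1}B)h''=CA^{-1}r'-r'',\qquad\bx'=A^{-1}(r'-Bh'').$$
A Neumann series gives $|h''|\le(0.21|r'|+|r''|)/0.528\le1.9|r|$, and then $|r'-Bh''|\le1.37|r|$. Therefore $|J^{-1}r|\le|r|$.

{\it Step 4).} On the ball $|\bx|\le1.1\times10^{-8}$, Cauchy's estimates and Step 1 bound $\Phi-\Phi(0)-J$ by $5\times10^{-10}$, and its derivative by $0.2$. So $\bx\mapsto\bx-J^{-1}\Phi(\bx)$ is a contraction of this ball. It preserves real vectors.
\end{proof}

From now on $T,\la,\mu,\zeta,\eta$ and $L$ refer to this solution.

\begin{lemma}\label{big}
We have $\zeta(0,0)=0$ and $\|\eta-\eta_0\|\le1.5\times10^{-5}$. In particular $\|\zeta\|<0.2$. The parts of $T_u$, and of $T_v$, of orders $\ge3$, $\ge4$, $\ge5$ have $\cX$-norms at most $0.051$, $0.011$, $0.0027$. Moreover $\|T\|_{\ge5}\le0.0066$.
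\end{lemma}

\begin{proof}
By \eqref{der}, $T_u(0,\zeta(0,0))=0$. The function $T_u(0,v)=v(1-0.025v+\cdots)$ vanishes only at $0$ in $|v|\le0.12$, so $\zeta(0,0)=0$.

Apply Lemma~\ref{mid}a) in $\cX$. Since
$$\|M(\zeta_0)\|\le1.8\times10^{-6}+5|h|+4.2|\la-\la_0|<2.2\times10^{-6},$$
we get $\|\zeta-\zeta_0\|<8.3\times10^{-7}$, and the bound on $\eta$ follows.

The right sides of \eqref{der} then differ from those for the trial data by less than $2\times10^{-5}$. By Lemma~\ref{arith}c), $T_u$ and $T_v$ lie within $10^{-4}$ of $T_{0,u}$ and $T_{0,v}$. For these polynomials the three norms are at most $0.0501$, $0.0107$, $0.0026$. Euler's identity gives $\|T\|_{\ge5}\le(2+1)\cdot0.011/5$.
\end{proof}

\section{Strong contraction modulo coordinate changes}

We complete $\cG,e_1,e_2$ to a basis modulo order five. Put
\begin{gather*}
q_1=\frac{uv^2}5,\qquad q_2=\frac{uv^3}4,\qquad q_3=\frac{v^4}2,\qquad
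q_4=\frac{u^2v^2-1.6uv^2+0.4v^4}{14},\\
q_5=\frac{u^3v+1.5u^2v^2+uv^3+0.2uv^2+0.2v^4}{21},
\end{gather*}
and $f_k=q_k-\beta_ke_2$, where $\beta=(-0.0626,\,-0.012,\,0.007,\,0.0381,\,0.0144)$.

\begin{lemma}\label{coord}
The seven vectors in \eqref{G} are independent, and each $h\in\cX$ has a unique decomposition
$$h=g+\ell_1(h)e_1+\ell_2(h)e_2+\sum_{k=1}^5\xi_k(h)f_k+Y(h),$$
with $g\in\cG$ and $Y(h)$ of order $\ge5$. Put $[h]=\sum|\xi_k(h)|+\|Y(h)\|$. Then
\begin{equation}\label{func}
|\ell_1(h)|\le0.87\|h\|_{\le4},\quad|\ell_2(h)|\le0.157\|h\|_{\le4},\quad
[h]\le7.5\|h\|_{\le4}+\|h\|_{\ge5}.
\end{equation}
If $h$ depends only on $v$, then $7.5$ may be replaced by $3.8$.
\end{lemma}

\begin{proof}
Matching the terms of order $\le4$ is a linear system of size $14$. With $T_0$ in place of $T$, its rounded solution is as follows.
{\small
$$\begin{array}{l|rr|rrrrr|r}
&\ell_1&\ell_2&\xi_1&\xi_2&\xi_3&\xi_4&\xi_5&\|Y\|\le\\ \hline
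u&1.735&-.116&1.943&-.089&.707&-.204&-.060&.10\\
v&-.810&.116&-1.943&.089&-.707&.199&.053&.10\\
u^2&.531&-.102&1.682&-.077&.612&-.165&-.037&.10\\
uv&.204&.119&-1.944&.089&-.707&.189&.066&.14\\
v^2&-.052&-.134&2.206&-.101&.801&-.214&-.044&.10\\
u^3&-.341&-.090&1.673&-.072&.654&-.206&-.134&.17\\
u^2v&-.021&.525&-4.830&-.059&.097&-1.109&.543&.16\\
uv^2&0&-.313&5&0&0&0&0&0\\
v^3&.003&.153&-2.470&.104&-.939&.182&.003&.04\\
u^4&.096&-.539&4.480&-.139&-.226&.503&.583&.42\\
u^3v&0&.370&-13&-4&.8&-21&21&0\\
u^2v^2&0&.027&8&0&-.8&14&0&0\\
uv^3&0&-.048&0&4&0&0&0&0\\
v^4&0&.014&0&0&2&0&0&0
\end{array}$$}%
The moduli of the seven coefficients of $g$ add up to at most $8\|h\|_{\le4}$.

The last column comes from the triangle inequality. By Lemma~\ref{big}, the parts of order $\ge5$ of the vectors \eqref{G} have norms at most
$$0.0066,\quad0.0027,\quad0.022,\quad0.204,\quad0.0027,\quad0.011,\quad0.051 .$$
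Those of $e_1$ and $e_2$ have norms at most $0.0025$ and $0.55$. For $h=u$, say, the seven coefficients have moduli $3.10$, $0.05$, $1.03$, $0.00$, $0.78$, $1.90$, $0.39$, and the net coefficient of $e_2$ is $0.009$. This gives $\|Y\|<0.1$.

By Proposition~\ref{exist}, passing from $T_0$ to $T$ changes each vector in \eqref{G} by at most $500\,|T-T_0|<3\times10^{-5}$ in $\|\cdot\|_{\le4}$. The tabulated solution thus leaves a remainder of norm at most $2.4\times10^{-4}\|h\|_{\le4}$ in these orders. By a Neumann series the true system is invertible, and the table gives \eqref{func}. The true value of $[h]$ exceeds its tabulated bound by less than $0.0019\|h\|_{\le4}$.
\end{proof}

Put $r_k=Le_k-\theta_ke_k$. By \eqref{mon}, the derivatives of $Le_1$ and $Le_2$ with respect to $\eta$ have norms below $8.5$ and $60$. The changes of $\la$ and $\mu$ contribute less than $2\times10^{-5}$ and $10^{-4}$. Hence
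$$\|(L-L_0)e_1\|\le1.5\times10^{-4},\qquad\|(L-L_0)e_2\|\le10^{-3}.$$
Lemma~\ref{arith} and \eqref{func} now bound $(|\ell_1(r_k)|,|\ell_2(r_k)|,[r_k])$ by the $k$-th column of
\begin{equation}\label{K}
K=\begin{pmatrix}0.00027&0.002&0.02\\0.00005&0.00032&0.0025\\0.006&0.028&0.114\end{pmatrix}.
\end{equation}
The next lemma accounts for the third column. Let $\mathcal Y$ be the closed span of $f_1,\dots,f_5$ and the monomials of order $\ge5$.

\begin{lemma}\label{contr}
For $h\in\mathcal Y$,
$$|\ell_1(Lh)|\le0.02[h],\qquad|\ell_2(Lh)|\le0.0025[h],\qquad[Lh]\le0.114[h].$$
\end{lemma}

\begin{proof}
On $\mathcal Y$, $[\,\cdot\,]$ is a weighted $\ell^1$-norm, so it suffices to test the basis vectors.

Let $m=u^iv^j/2^i$ have order $\ge6$. Each of the two terms of $Lm$ has norm at most $65.76\cdot0.2489^i\,0.2^j$, and the first has order $\ge6$. If $j\ge1$, this number is below $0.0126$, so $[Lm]\le8.5\cdot0.0126<0.108$. If $j=0$, it is below $0.0157$ and the second term depends only on $v$, so $[Lm]\le4.8\cdot0.0157$. In both cases $\|Lm\|_{\le4}\le0.0157$, and \eqref{func} bounds $\ell_1$ and $\ell_2$.

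Eleven vectors remain. The following table gives the coordinates of $L_0h$ in units of $10^{-4}$. The signed entries come from \eqref{mon} and the preceding table. The bound on $Y$ is the sum of $\|L_0h\|_{\ge5}$, majorized termwise by \eqref{graded}, and the contributions from the last column of that table.
{\small
$$\begin{array}{l|rr|rrrrr|r|r}
h&\ell_1&\ell_2&\xi_1&\xi_2&\xi_3&\xi_4&\xi_5&\|Y\|\le&[\,\cdot\,]\le\\ \hline
q_1&60&73&-38&-17&0&-407&-325&300&1090\\
q_2&-3&14&5&0&2&-22&720&270&1030\\
q_3&-1&-8&-9&-2&-2&-14&-747&330&1110\\
q_4&-45&-45&38&20&-1&423&-308&310&1110\\
q_5&34&-17&-20&-7&1&-448&297&320&1100\\
u^5/32&-89&17&-242&9&100&13&-3&690&1060\\
u^4v/16&-14&11&-139&-145&-26&7&-1&570&890\\
u^3v^2/8&4&0&139&106&5&163&-5&490&910\\
u^2v^3/4&1&-3&-50&-37&-2&-88&-82&450&720\\
uv^4/2&0&1&1&0&0&2&93&430&530\\
v^5&0&0&0&0&0&0&0&420&420
\end{array}$$}%
For example, $5L_0q_1=\mu_0(1+\tau)\eta_0^2$. Its part of order $\ge5$ has norm at most $\mu_0(3\cdot0.381+0.091)<0.076$, and its lower terms add at most $0.070$ to $\|Y\|$.

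In every row $\|L_0h\|<0.53$ and $\|(L-L_0)h\|<10^{-5}$. Passing to $L$ and to the true coordinates therefore adds less than $0.0011$ to the last column, and less than $0.0002$ to the first two. This settles the monomials of order five.

Finally, $Lf_k=Lq_k-\beta_k\theta_2e_2-\beta_kr_2$. The $\ell_2$-entry of $q_k$ equals $\beta_k\theta_2$ to within $10^{-4}$, and
$$[Lf_k]\le0.111+0.0011+0.0626\cdot0.028<0.114 .$$
The bounds on $\ell_1$ and $\ell_2$ follow from the table and the second column of $K$.
\end{proof}

\begin{prop}\label{spec}
Counted with multiplicity, the spectrum of $L$ on $\cX$ in $|z|\ge1/8$ consists of $\delta_1,\la^{-1},1,1,\la$. Here $\delta_1$ is real and $|\delta_1-8.7211|<5\times10^{-4}$.
\end{prop}

\begin{proof}
The space $\cG$ contributes $\la^{-1},1,1,\la$. On $\cX/\cG\cong\mathbb Ce_1\oplus\mathbb Ce_2\oplus\mathcal Y$, write the induced operator as $\Theta+E$, with $\Theta=\operatorname{diag}(\theta_1,\theta_2,0)$. The blocks of $E$ are bounded by the entries of \eqref{K}.

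Give the three summands weights $\omega_1,\omega_2,\omega_3$. Then $\|E(z-\Theta)^{-1}\|<1$ provided that the three numbers $\sum_i\omega_iK_{ij}/\omega_j$ are less than $|z-\theta_1|$, $|z-\theta_2|$ and $|z|$, respectively.
\begin{itemize}
\item For $\omega=(0.01,4,1)$ they are at most $0.63$, $0.0074$ and $0.1242$. This covers $|z|\ge1/8$, $|z-\theta_1|\ge4$, since there $|z-\theta_2|>0.0083$.
\item For $\omega=(50,1,1)$ they are at most $0.0004$, $0.13$ and $1.12$. This covers $0.0005\le|z-\theta_1|\le4$.
\end{itemize}
So both regions lie in the resolvent set of $\Theta+\epsilon E$ for all $0\le\epsilon\le1$. The Riesz projection for the disk $|z-\theta_1|<0.0005$ is continuous in $\epsilon$. It has rank one at $\epsilon=0$, hence also at $\epsilon=1$. The corresponding eigenvalue is real because $L$ is real.
\end{proof}

\section{Spectral properties of $\cR_c$. Proof of the Main Theorem}\label{last}

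{\it Step 1). The fixed point.} Apply Lemma~\ref{mid}a) in $\cA(0.47)$ with $u_1=x$, $u_2=y$, and with $N$ formed from $T-T_0$. It gives a symmetric solution $\hat\zeta$ of $T_v(x,\hat\zeta)+T_v(y,\hat\zeta)=0$, of norm at most $0.37$. For $h\in\cU$ put
$$\mathcal Eh(x,y)=\frac{h(\la x,\hat\zeta(\la x,\la y))+h(\la y,\hat\zeta(\la x,\la y))}{\la\mu}.$$
Since $0.47/|\la|>1.88$, $\mathcal E$ maps $\cU$ boundedly to symmetric functions in $\cA(1.88)$. By uniqueness in the scalar case of Lemma~\ref{mid}, $\mathcal Eh(u,1+v)=Lh(u,v)$.

Thus $S=\mathcal ET$ is a symmetric extension of $T$. The function $s^*=\partial_2S\in\cA_s(1.8)$ is normalized and satisfies
$$P^*(x,y):=P[s^*](x,y)=\mu s^*(x/\la,y/\la).$$
It is therefore a fixed point of $\cR_{EKW}$, with $\la_*=\la$. Proposition~\ref{exist} gives the stated bounds on $\la_*$.

By symmetry $s^*(x,y)=T_u(y,x-1)$. Setting $x=0$ and using Lemma~\ref{big}, we get
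\begin{equation}\label{s03}
|s^*_{02}-0.906|\le0.013,\qquad|s^*_{03}|\le0.0064,\qquad P^*_{02}\ge0.88 .
\end{equation}

{\it Step 2). Analyticity and compactness.} Let $s=s^*+\sigma$ with $\|\sigma\|_{1.75}\le6\times10^{-4}$, and let $c=P^*_{03}$. The midpoint equation acquires the term $\sigma(x,1+\zeta)+\sigma(y,1+\zeta)$. This has norm at most $0.0012$ and $\zeta$-derivative at most $0.0014$. So Lemma~\ref{mid}a) still applies, and the solution moves by at most $4.5\times10^{-4}$.

We have $P[s]=T_u(y,\zeta)+\sigma(1+\zeta,y)$, and $T_{uv}$ has norm at most $1.05$ on these arguments. Hence $P$ is analytic in $s$, and
$$\|P[s]-P^*\|_{0.47}\le0.0011 .$$
Together with \eqref{s03}, this gives $|t|\le0.0031$.

On the circle $|x-\la|=0.006$, the function $P^*(x,0)=\mu T_u(0,x/\la-1)$ has modulus above $0.0014$. It has one zero inside. By Rouch\'e's theorem, $P[s](x,0)$ also has exactly one zero $x_0$ inside. Cauchy's estimate gives $|\partial_1P[s](x_0,0)|>0.2$.

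The horizontal scaling of $s$ is the root near $x_0$ of $\la[s]+t\la[s]^2=x_0$. Both scalings are thus analytic in $s$, with $|\la[s]|\le0.2552$ and $|\mu[s]|\ge0.04$. Since
$$0.2552\cdot1.8+0.0031\,(0.2552\cdot1.8)^2<0.47,$$
both $\cR_{EKW}$ and $\cR_c$ map the ball analytically into a bounded subset of $\cA_s(1.8)$. The inclusion $\cA_s(1.8)\subset\cA_s(1.75)$ is compact. Also $t=0$ at $s^*$, so $\cR_c[s^*]=s^*$. All the hypotheses of Section~3 now hold.

{\it Step 3). The polynomial.} Real polynomials are dense in the real part of $\cA_s(1.75)$. By \eqref{P03}, the derivative of $s\mapsto P[s]_{03}$ at $s^*$ is nonzero on some such polynomial $q$. Let $s^{(n)}$ be the Taylor polynomials of $s^*$. The implicit function theorem gives $\epsilon_n\to0$ with $P[s^{(n)}+\epsilon_nq]_{03}=c$.

Take $s_0=s^{(n)}+\epsilon_nq$, with $n$ so large that $\|s_0-s^*\|_{1.75}<1.1\times10^{-10}$. Then $c_0=c$, and the ball in i) lies in the ball of Step 2. This proves i) and ii).

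{\it Step 4). The spectrum.} Let $\iota:\cA_s(1.75)\to\cU$ send $\partial_2H$ to $H(u,1+v)$, for $H$ symmetric. Then $\cL=(\partial_2\mathcal E)\iota$, while $\iota(\partial_2\mathcal E)$ is $L$ on $\cU$. Products of two bounded operators in opposite orders have the same nonzero spectrum, with the same algebraic multiplicities. The same fact applies to $L:\cU\to\cX$ and the inclusion $\cX\subset\cU$.

By Proposition~\ref{spec}, the spectrum of $\cL$ in $|z|\ge1/8$ is therefore $\delta_1,\la^{-1},1,1,\la$. Lemma~\ref{gauge} replaces the last three by $0$, $0$ and $s^*_{03}/s^*_{02}$. By \eqref{s03}, this ratio has modulus below $0.008$. This proves iii) and iv). \qed

\end{document}
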